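\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Two smooth reflectors illuminate any connected target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, under a visibility condition, two mirrors without creases turn the light of a point source into any positive irradiance on any connected target with smooth boundary. The mirrors are smooth when the data are. The target need not be convex or simply connected, and the second mirror depends only on the geometry. We treat the near and far fields, with or without the inverse square law, and show in the far field that one mirror is not enough.
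\end{abstract}

\maketitle

\section{Introduction}

A curved mirror redistributes the light of a lamp, and the reflector problem asks for the shape that produces a given picture. Solutions have long been known to exist, but in general they have creases. A picture as simple as an evenly lit ring lies outside the known regularity theorems. We show that one additional mirror, fixed in advance, removes the creases.

Let us first fix the terms. Light leaves the origin $O$ in the directions $m$ of an open set $\Omega\subset S^2$, with radiant intensity $f(m)$. The target is a surface $D\subset\R^3$, on which an irradiance $g$ is prescribed. A reflector is a surface $\sigma_1=\{\rho(m)m\}$, with outer unit normal $\nu$. If $\mathcal T(m)$ is the point of $D$ at which the ray $m$ finally arrives, the requirement is
\begin{equation}\label{eq:problem}
\int_{\Omega\cap\mathcal T^{-1}(E)}f(m)\,\tau\big(m,\rho(m),\nu(m)\big)\,dm=\lambda\int_E g\,dS
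\end{equation}
for all Borel sets $E\subseteq D$. Here $\lambda>0$ is a constant, and the \emph{weight} $\tau$ is a given smooth positive function on $\{\rho>0,\ m\cdot\nu>0\}$. The classical problem has $\tau=1$, and then $\lambda=1$ if $\int f=\int g$. The choice $\tau=m\cdot\nu/\rho^2$ is the inverse square law model of Guti\'errez and Sabra \cite{GS}.

With one mirror, \eqref{eq:problem} is a Monge--Amp\`ere type equation, and its regularity theory needs two hypotheses. The target must look convex from the mirror. In addition, a curvature condition must hold, which in the near field depends on the shape of the target and on the position of the mirror \cite{KW}. Without these hypotheses the convex weak solution may fail to be $C^1$ for smooth positive $f$ and $g$. Neither hypothesis is under the control of the designer, who is given the target.

Our main result, Theorem \ref{thm:main}, dispenses with both. Let $D$ be any compact connected surface with smooth boundary that satisfies the visibility conditions (H1)--(H3) below. These hold, for example, if $\Omega$ lies in a hemisphere and $D$ lies in a plane not containing $O$. We construct a smooth mirror $\sigma_2$ with the following properties.
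\begin{itemize}
\item For every weight, every bounded $f$, and every $g$ that is locally bounded below inside $D$, there is a $C^1$ reflector $\sigma_1$ such that the rays reflected by $\sigma_1$ and then by $\sigma_2$ satisfy \eqref{eq:problem}.
\item If $f$ and $g$ are smooth, positive and bounded, then $\sigma_1$ is $C^\infty$ over $\Omega$.
\item Every emitted ray reaches $D$, no ray is obstructed, and no point of $D$ receives excess energy.
\end{itemize}
The same $\sigma_2$ serves for all $f$, $g$ and $\tau$. The set $\Omega$ may have any shape, and $D$ may have any number of holes. In the classical problem with a convex source and a simply connected target, we also obtain smoothness up to the boundary (Theorem \ref{thm:boundary}). Connectedness of $D$ cannot be dropped (Subsection \ref{sub:discussion}). In the far field, the number two cannot be lowered either (Proposition \ref{prop:one}).

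The idea is to give the two mirrors different types. The gradient of a harmonic function is an anticonformal map. By the Riemann mapping theorem, a saddle-shaped mirror can therefore spread a round beam over a target of any shape. Seen through that mirror, the target is a round disc. A small reflector near the source then faces a far field problem with a round target, which is the most favorable case for regularity. The two mirrors do not decouple, because the effect of $\sigma_2$ depends on the point where the ray leaves $\sigma_1$. We show that the coupled problem is a generated Jacobian equation with a strong convexity property (Lemma \ref{lem:convex}). This property excludes creases even though the density on the disc vanishes on part of its boundary when $D$ has holes.

Section \ref{sec:harmonic} constructs $\sigma_2$. Section \ref{sec:reflectors} introduces the reflectors $\sigma_1$ and deals with visibility. The problem is solved in Section \ref{sec:solution}, boundary regularity is proved in Section \ref{sec:boundary}, and Section \ref{sec:far} treats the far field.

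We close with the earlier work. Weak solutions with one mirror are due to Caffarelli and Oliker \cite{CO} and Wang \cite{W} in the far field, and to Kochengin and Oliker \cite{KO} in the near field. The weighted problem was solved in \cite{GS}, with excess energy at one point. Regularity under the hypotheses described above is studied in \cite{W,CGH,KW}, for optimal transport in \cite{MTW,L,TW}, and for generated Jacobian equations in \cite{T14,GK,JT,T21,R}. The role of convexity of the target goes back to Caffarelli \cite{C}. In current numerical design, non-convex targets are handled with piecewise smooth surfaces \cite{MBBD}.

Glimm and Oliker \cite{GO} use two mirrors to produce a parallel beam. There the second mirror is spent on the wave front, and the ray map is again an optimal transport map. Plakhov, Tabachnikov and Treschev \cite{PTT} realize prescribed ray maps by writing them locally as compositions of gradient maps; their global systems have four or more reflections and are cut into many pieces. Our construction also composes two maps of gradient type, but globally. That conformal ray maps can be produced by reflectors is classical, see \cite{BMW}. The tube argument in Lemma \ref{lem:nocrease} is adapted from Loeper \cite{L}, and for second derivatives we rely on \cite{R,TW}. To our knowledge, smooth mirrors producing an exact irradiance on a general non-convex target had not been obtained before.

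\section{Harmonic mirrors}\label{sec:harmonic}

Smooth means $C^\infty$. A closed planar region is \emph{uniformly convex} if it is bounded by a smooth closed curve of positive curvature. Throughout, $\Omega\subset S^2$ is open and nonempty, and $D$ is a compact connected smooth surface with boundary, with interior $D^\circ$. We assume that there is a point $Y\ne O$, near which $\sigma_2$ will be placed, such that with $e=Y/|Y|$:
\begin{itemize}
\item[(H1)] $e\notin\bar\Omega$, the segment $[O,Y]$ misses $D$, and no segment $[Y,P]$ with $P\in D$ contains $O$;
\item[(H2)] the map $P\mapsto (P-Y)/|P-Y|$ is a smooth embedding of $D$ onto a set $D^*\subset S^2$;
\item[(H3)] $k\cdot k'>k\cdot e$ for all $k,k'\in D^*$.
\end{itemize}
The side of $D$ that is lit is the one facing $Y$.

\begin{remark}
Suppose $D$ is planar, and some line through $O$ misses $D$, is not parallel to it, and has a direction $e\notin\bar\Omega$. Then $Y=te$ satisfies (H1)--(H3) for large $t$, because $D^*$ shrinks to $-e$. If $\Omega$ lies in a hemisphere and the plane of $D$ does not contain $O$, such a line can be found among those nearly parallel to the plane.
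\end{remark}

We choose coordinates and units so that $Y=e=(0,0,1)$. A ray with direction $e$, striking the graph of a function at a point where the gradient is $p$, leaves in the direction
\begin{equation}\label{eq:k}
k(p)=\frac{(2p,\,|p|^2-1)}{1+|p|^2},\qquad\text{so that}\qquad k(p)-e=\frac{2\,(p,-1)}{1+|p|^2}.
\end{equation}
By (H3), $e\notin D^*$. Hence $D^*=k(\bar{\mathcal G})$ for a bounded connected planar domain $\mathcal G$ with smooth boundary. Let $P(p)$ be the point of $D$ seen from $Y$ in the direction $k(p)$. We extend $P$ to a small compact neighborhood of $\bar{\mathcal G}$. This gives a slightly larger surface $\tilde D$ that still satisfies (H1)--(H3). Let $\D$ be the open unit disc.

\begin{lem}\label{lem:psi}
There is $\psi\in C^\infty(\R^2)$, harmonic in $\D$, such that $\det D^2\psi<0$ on $\bar\D$ and $D\psi(\D)=\mathcal G$. If $\mathcal G$ is simply connected, $D\psi$ is a diffeomorphism of $\bar\D$ onto $\bar{\mathcal G}$.
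\end{lem}

\begin{proof}
Cut $\bar{\mathcal G}$ into a topological disc along finitely many disjoint smooth arcs, which join boundary curves and are transversal to them. No cut is made if $\mathcal G$ is simply connected. Prolong the cut surface across each side of each cut by a copy of a thin strip of $\bar{\mathcal G}$ lying on the other side. Round off the corners at the far ends of these strips. We obtain a smooth closed disc $\Delta$ and an immersion $j:\Delta\to\bar{\mathcal G}$ that maps the interior of $\Delta$ onto $\mathcal G$.

Extend $j$ to an immersion of a slightly larger open disc, and give that disc the complex structure for which the conjugate $\bar\jmath$ is holomorphic. By uniformization, $\Delta$ is then a smooth closed Jordan domain in the plane. By the theorems of Riemann and Kellogg--Warschawski \cite[Chapter 3]{Po}, there is a diffeomorphism $\bar\D\to\Delta$ that is holomorphic inside. Let $\varphi$ be its composition with $\bar\jmath$, and put $\psi=\operatorname{Re}\int\varphi$. In complex notation $D\psi=\bar\varphi$, and $\det D^2\psi=-|\varphi'|^2<0$ on $\bar\D$. Finally, extend $\psi$ smoothly to the plane.
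\end{proof}

Fix $a_0>a_1>1$ so close to $1$ that $\det D^2\psi<0$ on $\{|\xi|\le a_0\}$, and that $D\psi$ maps this disc into the interior of the domain of $P$.

\begin{defi}
For small $\delta>0$, the \emph{harmonic mirror} is
\[
\sigma_2=\{Z(\xi)=Y+\delta\,(\xi,\psi(\xi)):\ |\xi|\le a_0\}.
\]
We put $\Pi(w)=P(D\psi(w))$. This is a local diffeomorphism into $\tilde D$, with $\Pi(\D)=D^\circ$ and $\Pi(\bar\D)=D$.
\end{defi}

\begin{lem}\label{lem:length}
For small $\delta$ there is a smooth map $\xi(X,w)=w+O(\delta)$, defined for $|X|\le\delta$ and $|w|\le a_1$, such that the ray from $X$ to $Z=Z(\xi(X,w))$ is reflected by $\sigma_2$ to the point $\Pi(w)$. If
\[
n(X,w)=\frac{Z-X}{|Z-X|},\qquad L(X,w)=|X-Z|+|Z-\Pi(w)|,
\]
then $D_XL=-n$ and $n=e+O(\delta)$. Moreover, $(n(O,w)-e)/\delta\to(w,0)$ in $C^2$ as $\delta\to0$.
\end{lem}

\begin{proof}
The normal to $\sigma_2$ at $Z(\xi)$ is $(D\psi(\xi),-1)$, whatever $\delta$ is. Reflect the ray from $X$ to $Z(\xi)$ with this normal. For $\delta=0$ and $X=O$, it leaves $Y$ in the direction $k(D\psi(\xi))$ and crosses $\tilde D$ transversally. Hence for $(\delta,X)$ near $(0,O)$ it crosses $\tilde D$ at a point $P(\pi(\delta,X,\xi))$, where $\pi$ is smooth and $\pi(0,O,\xi)=D\psi(\xi)$.

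Since $D^2\psi$ is invertible, the implicit function theorem solves $\pi(\delta,X,\xi)=D\psi(w)$ for $\xi$ near $w$. The solution is smooth in $(\delta,X,w)$, uniformly for $|w|\le a_1$. The law of reflection says that $|X-Z(\xi)|+|Z(\xi)-\Pi(w)|$ is stationary in $\xi$ at this solution, which gives $D_XL=-n$. The last claim follows from $Z/|Z|=e+\delta(\xi,0)+O(\delta^2)$.
\end{proof}

\section{Reflectors and reflector maps}\label{sec:reflectors}

\begin{defi}
An \emph{aperture} is a closed set $A\subset S^2\setminus\{e\}$ that contains $\Omega$ and whose stereographic image from the pole $e$ is uniformly convex.
\end{defi}

Every closed spherical cap that contains $\Omega$ and omits $e$ is an aperture, so apertures exist by (H1). Fix one. Its stereographic image from any pole close to $e$ is still uniformly convex. Fix such a pole $e_*\ne e$, and let $m:\R^2\to S^2$ be the inverse of the projection from $e_*$. Then
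\begin{equation}\label{eq:chord}
1-m(x)\cdot m(y)=\frac{2|x-y|^2}{(1+|x|^2)(1+|y|^2)}.
\end{equation}
We keep the names $A$ and $\Omega$ for the planar images of these sets.

By Lemma \ref{lem:length}, for small $\delta$ the relation $m(y)=n(O,w)$ is a smooth change of variable $w\mapsto y$. Let $V$ be the image of $\D$. From now on we regard $n$, $L$ and $\Pi$ as functions of $y$. Thus
\[
n(O,y)=m(y),\qquad \Pi(V)=D^\circ,\qquad \Pi(\bar V)=D.
\]
Put $I_x(y)=D_x\log|x-y|^2=2(x-y)/|x-y|^2$. For small $\delta$, the sets $A$ and $\bar V$ are disjoint and convex, and
\begin{equation}\label{eq:cconvex}
I_x(\bar V)\ \text{ and }\ I_y(A)\ \text{ are uniformly convex for all }x\in A,\ y\in\bar V.
\end{equation}
Indeed, after magnification by $1/\delta$, the set $V$ is $C^2$ close to a disc. At that scale $I_x$ is $C^2$ close to a similarity. On the other hand, $I_y\circ m^{-1}$ is, up to a similarity, the stereographic projection from $m(y)$, and this pole is close to $e$.

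We now fix $\delta$, small enough for the above and for the proof of Proposition \ref{prop:visible}. The choice depends only on $A$, $D$ and $Y$, and it fixes $\sigma_2$. Let $\ell_1$ be a Lipschitz constant in $y$ for $\log|x-y|^2$ on $A\times\bar V$, and put
\[
\ell_0=2\ell_1+1,\qquad z_0=\ell_0\operatorname{diam}V+1.
\]

The role usually played by ellipsoids is taken by the surfaces
\begin{equation}\label{eq:oval}
|X|+L(X,y)-L(O,y)=\frac{2\eps\,e^{z}}{1+|y|^2},
\end{equation}
where $\eps>0$ is a small scale. The normal to \eqref{eq:oval} at $X$ is $X/|X|-n(X,y)$. So this surface reflects the ray from $O$ into the direction $n(X,y)$, and $\sigma_2$ then sends the ray to $\Pi(y)$.

Write $X=\eps r\,m(x)$ and divide \eqref{eq:oval} by $\eps$. The equation becomes
\[
r-r\int_0^1m(x)\cdot n\big(t\eps r\,m(x),y\big)\,dt=\frac{2e^z}{1+|y|^2},
\]
which is smooth up to $\eps=0$. For $\eps=0$, \eqref{eq:chord} gives the paraboloid $r=e^z(1+|x|^2)/|x-y|^2$, and the derivative of the left side in $r$ is positive. By the implicit function theorem, for $(x,y,z)$ near $A\times\bar V\times[-z_0,z_0]$ and small $\eps$, the equation has a smooth solution $r=(1+|x|^2)e^{-G(x,y,z)}$ with
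\begin{equation}\label{eq:G}
G(x,y,z)=\log|x-y|^2-z+R_\eps(x,y,z),\qquad R_0=0.
\end{equation}
We multiply $R_\eps$ by a fixed cutoff function equal to $1$ near $A\times\bar V\times[-z_0,z_0]$. Then $G$ is defined for all $x\neq y$ and $z\in\R$. The term $R_\eps$ is supported in a fixed compact subset of this set and is $O(\eps)$ in every $C^j$ norm.

For small $\eps$ we have $G_z\le-1/2$, and we define $H$ by $G(x,y,H(x,y,s))=s$. The function $H(x,y,s)$ has the same form \eqref{eq:G}, with $s$ in place of $z$. Therefore everything below remains true when $(x,A,G)$ and $(y,\bar V,H)$ are interchanged.

The map $y\mapsto G_x(x,y,H(x,y,s))$ is a small compactly supported perturbation of $I_x$, so it is a diffeomorphism. Let $\Psi(x,s,\cdot)$ be its inverse, and let $\mathcal P(x,s)$ be the image of $\bar V$. Given $x_0\in A$ and $s\in\R$, put
\[
\Phi(x,p)=\exp\big\{G\big(x,y,H(x_0,y,s)\big)-s\big\},\qquad y=\Psi(x_0,s,p).
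\]

\begin{lem}\label{lem:convex}
There are $\eps_0>0$ and $C$, depending only on $A$, $D$ and $Y$, such that the following holds for $\eps\le\eps_0$, $x_0\in A$ and $s\in\R$. The set $\mathcal P(x_0,s)$ is uniformly convex, and
\begin{equation}\label{eq:convex}
D_p^2\Phi(x,p)\ge\tfrac14|x-x_0|^2\,\mathrm{Id},\qquad |D_p\Phi(x,p)|\le C|x-x_0|
\end{equation}
for $x\in A$ and $p\in\mathcal P(x_0,s)$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:cconvex}, since uniform convexity is stable under $C^2$ perturbations. For $\eps=0$ we have $x_0-y=2p/|p|^2$, and $\Phi$ equals
\[
\Phi_0=\frac{|x-y|^2}{|x_0-y|^2}=1+p\cdot(x-x_0)+\tfrac14|p|^2|x-x_0|^2.
\]
For every $\eps$, the definitions give $\Phi(x_0,p)=1$ and $D_x\Phi(x_0,p)=p$. So $\Phi-\Phi_0$ and its $x$-gradient vanish at $x=x_0$ for all $p$. This difference is $O(\eps)$ in $C^4$, uniformly in $x_0$ and $s$. Taylor's formula on the convex set $A$ shows that its first and second derivatives in $p$ are at most $C\eps|x-x_0|^2$. Since $D_p^2\Phi_0=\frac12|x-x_0|^2\,\mathrm{Id}$, we obtain \eqref{eq:convex}.
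\end{proof}

Let $M(x,s,p)=G_{xx}(x,y,H(x,y,s))$, with $y=\Psi(x,s,p)$. For $\eps=0$ we have $M=\frac12|p|^2\,\mathrm{Id}-p\otimes p$. Hence for small $\eps$,
\begin{equation}\label{eq:A3}
\sum \partial_{p_k}\partial_{p_l}M_{ij}\,\xi_i\xi_j\zeta_k\zeta_l\ge\tfrac12|\xi|^2|\zeta|^2\qquad\text{whenever }\xi\perp\zeta.
\end{equation}
This is the condition A3 of \cite{MTW,T14}.

\begin{defi}
The \emph{reflector} defined by a function $u$ on $A$ is
\[
\sigma_1=\{\eps(1+|x|^2)e^{-u(x)}m(x):x\in A\}.
\]
For $u\in C^1(A)$, its \emph{reflector map} is $T_u(x)=\Psi(x,u(x),Du(x))$. We call $u$ \emph{admissible} if $T_u(x)\in\bar V$ and $|H(x,T_u(x),u(x))|\le z_0$ for all $x\in A$.
\end{defi}

Thus an admissible reflector is tangent, at each of its points, to the surface \eqref{eq:oval} with $y=T_u(x)$. If $u$ is $C^2$, then differentiating the identity $\Psi(x,G(x,y,z),G_x(x,y,z))=y$ in $x$ gives
\begin{equation}\label{eq:DT}
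DT_u=\Psi_p\,\big(D^2u-M(x,u,Du)\big).
\end{equation}

\subsection{Visibility}
The rays just described are true light rays: the mirrors and the target do not get in their way.

\begin{prop}\label{prop:visible}
Let $\delta$ be small, and then let $\eps_0$ be small. If $0<\eps\le\eps_0$ and $u$ is admissible, the ray leaving $O$ in the direction $m(x)$, $x\in A$, is reflected by $\sigma_1$, then by $\sigma_2$, and arrives at $\Pi(T_u(x))\in D$. It meets $\sigma_1\cup\sigma_2\cup D$ at no other point on the way.
\end{prop}

\begin{proof}
The directions of the three segments are correct by tangency to \eqref{eq:oval}. For small $\eps$, the reflector $\sigma_1$ lies in the ball $|X|\le\delta$. So the first segment misses $\sigma_2$ and $D$, and it meets the radial graph $\sigma_1$ only once.

The second segment has a direction $n=e+O(\delta)$. Let $\rho$ be the polar radius of $\sigma_1$, and put $F(X)=|X|/\rho(X/|X|)$ on the cone over $A$. At a point with direction $m'\in A$, the gradient of $F$ is a positive multiple of $m'-n'$, for some $n'=e+O(\delta)$. Since $e\notin A$, we have $(m'-n')\cdot n<0$ for small $\delta$. Hence $F$ decreases strictly from the value $1$ for as long as the ray stays in the cone.

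Once the ray has left the cone, it does not return. This is clear if the ray passes through $O$. Otherwise, its radial projection follows an arc of a great circle towards $n$. The stereographic projection from $n$ maps this arc to a half line and $A$ to a convex set. Therefore the second segment does not meet $\sigma_1$ again. It lies within $O(\delta)$ of $[O,Y]$, so it misses $D$ by (H1). It is nearly vertical and $\psi$ is Lipschitz on a disc, so it meets $\sigma_2$ only once.

The third segment has a direction $k$ within $O(\delta)$ of $D^*$. By \eqref{eq:k} and (H3) for $\tilde D$, we have $k\cdot(D\psi(\xi),-1)>0$ for all $|\xi|\le a_0$. Write the points of space as $Y+\delta(\xi,t)$. Then $\psi(\xi)-t$ increases strictly along the ray while it stays in the convex cylinder $|\xi|\le a_0$. So the ray does not meet $\sigma_2$ again. It misses $\sigma_1$ by the last part of (H1). Finally, the radial projection of $\tilde D$ from any point near $Y$ is an embedding, so the ray meets $D$ only at its end point.
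\end{proof}

\section{Solution of the problem}\label{sec:solution}

In this section $0<\eps\le\eps_0$ is fixed. We assume:
\begin{equation}\label{eq:data}
\begin{aligned}
&f\in L^\infty(\Omega),\quad f\ge0,\quad \textstyle\int f>0;\\
&g\in L^1(D),\quad \textstyle\inf_Kg>0\ \text{ for every compact }K\subset D^\circ.
\end{aligned}
\end{equation}
We extend $f$ by zero to $A$ and absorb into it the Jacobian of $m$. On the reflector defined by $u$, the weight becomes a smooth positive function $\tau(x,u,Du)$.

The map $\Pi$ covers parts of $D$ more than once if $D$ has holes. We first share the irradiance smoothly among the sheets.

\begin{lem}\label{lem:lift}
There is $h\in L^1(V)$, bounded below by a positive constant on each compact subset of $V$, such that $\Pi$ pushes $h\,dy$ forward to $g\,dS$. If $g$ is bounded, or smooth in $D^\circ$, then $h$ is bounded, or smooth in $V$, respectively.
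\end{lem}

\begin{proof}
Take $\chi\in C^\infty(\R^2)$, positive in $V$ and zero outside, and let
\[
\Sigma(P)=\sum_{y\in V,\ \Pi(y)=P}\chi(y).
\]
Since $\Pi$ is a local diffeomorphism near the compact set $\bar V$, the function $\Sigma$ is locally a finite sum of smooth functions. It is positive on $\Pi(V)=D^\circ$. With $J$ the Jacobian of $\Pi$, put
\[
h(y)=g(\Pi(y))\,J(y)\,\frac{\chi(y)}{\Sigma(\Pi(y))}.
\]
The last factor is smooth, lies in $(0,1]$, and adds up to $1$ over each fiber. The claims follow from the area formula.
\end{proof}

\begin{lem}\label{lem:exist}
There are $v\in C(\bar V)$ with $|v|<z_0$, a number $\lambda>0$, and a measure $\gamma$ on $A\times\bar V$ with the following properties. If
\begin{equation}\label{eq:u}
u(x)=\max_{y\in\bar V}G(x,y,v(y)),
\end{equation}
then $\gamma$ has the marginals $\lambda^{-1}f\,\tau(x,u,Du)\,dx$ and $h\,dy$, and it is concentrated on the compact set
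\[
\Gamma=\{(x,y)\in A\times\bar V:u(x)=G(x,y,v(y))\}.
\]
\end{lem}

\begin{proof}
Fix $y_*\in V$. Let $\mathcal K$ be the set of $\ell_0$-Lipschitz functions on $\bar V$ that vanish at $y_*$. It is compact and convex in $C(\bar V)$, and $|v|<z_0$ for $v\in\mathcal K$. For $v\in\mathcal K$, let $u_v$ be given by \eqref{eq:u}, and put
\[
c_v(x,y)=\log|x-y|^2+R_\eps(x,y,v(y)),\qquad \mu_v=\lambda_v^{-1}f\,\tau(x,u_v,Du_v)\,dx,
\]
where $\lambda_v$ is chosen so that $\mu_v$ has mass $\int h$. The functions $u_v$ are uniformly Lipschitz and uniformly semiconvex. So if $v_j\to v$, then $u_{v_j}\to u_v$ uniformly and $Du_{v_j}\to Du_v$ almost everywhere. Hence $\mu_v$ depends continuously on $v$ in $L^1$.

For $b\in C(\bar V)$ define
\[
b^c(x)=\max_{y\in\bar V}\,[c_v(x,y)-b(y)],\qquad \mathcal J_v(b)=\int b^c\,d\mu_v+\int b\,h\,dy.
\]
The functional $\mathcal J_v(b)$ is convex in $b$ and jointly continuous in $(v,b)$. It is unchanged when a constant is added to $b$. It does not increase when $b$ is replaced by $\max_{x\in A}[c_v(x,\cdot)-b^c(x)]$. We may assume $|DR_\eps|\le1/2$, and then this last function is Lipschitz with constant $\ell_1+(1+\ell_0)/2=\ell_0$. Therefore the minimum of $\mathcal J_v$ over $C(\bar V)$ is attained in $\mathcal K$.

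The minimizers in $\mathcal K$ form a nonempty convex set, whose graph as a function of $v$ is closed. By the Kakutani--Fan--Glicksberg fixed point theorem, some $v\in\mathcal K$ minimizes its own functional $\mathcal J_v$. For this $v$ we have $v^c=u_v$. Let $\gamma$ maximize $\int c_v\,d\gamma$ among the measures with marginals $\mu_v$ and $h\,dy$. By Kantorovich duality \cite[Chapter 1]{Vi}, $\gamma$ is concentrated on $\{u_v(x)+v(y)=c_v(x,y)\}$, which is $\Gamma$.
\end{proof}

Since $G$ decreases in $z$, \eqref{eq:u} gives the two equivalent inequalities
\begin{equation}\label{eq:dual}
u(x)\ge G(x,y,v(y)),\qquad v(y)\ge H(x,y,u(x))\qquad\text{on }A\times\bar V,
\end{equation}
and equality holds exactly on $\Gamma$.

\begin{lem}\label{lem:nocrease}
\begin{enumerate}
\item The function $u$ belongs to $C^1(A)$ and is admissible, and $\Gamma$ is the graph of $T=T_u$.
\item Suppose also that $h$ is bounded and that $f$ is positive and continuous in $\Omega$. If $x_0\in\Omega$ and $x_1\in A$ satisfy $T(x_0)=T(x_1)$, then $x_0=x_1$. Moreover, $T(\Omega)$ is an open subset of $V$.
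\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $(x_0,y_0),(x_0,y_1)\in\Gamma$ with $y_0\ne y_1$. Let $s=u(x_0)$, write $y_i=\Psi(x_0,s,p_i)$, and put $p_t=(1-t)p_0+tp_1$. We have $v(y_i)=H(x_0,y_i,s)$, so \eqref{eq:dual} gives $e^{u(x)-s}\ge\Phi(x,p_i)$ on $A$ for $i=0,1$. Averaging these inequalities and using \eqref{eq:convex}, we get for every $p\in\mathcal P(x_0,s)$
\begin{equation}\label{eq:above}
e^{u(x)-s}\ge\Phi(x,p)+\tfrac18t(1-t)|p_1-p_0|^2|x-x_0|^2-C|p-p_t|\,|x-x_0|.
\end{equation}
Now let $y=\Psi(x_0,s,p)$ and suppose $(x,y)\in\Gamma$. Since $v(y)\ge H(x_0,y,s)$,
\[
u(x)=G(x,y,v(y))\le G\big(x,y,H(x_0,y,s)\big),
\]
that is, $e^{u(x)-s}\le\Phi(x,p)$. Comparison with \eqref{eq:above} yields
\begin{equation}\label{eq:near}
|x-x_0|\le\frac{8C\,|p-p_t|}{t(1-t)|p_1-p_0|^2}.
\end{equation}

Fix $0<t_1<t_2<1$, and consider the tube
\[
N_r=\{\Psi(x_0,s,p):|p-p_t|\le r\text{ for some }t\in[t_1,t_2]\}.
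\]
Because $\mathcal P(x_0,s)$ is strictly convex, for small $r$ the tubes lie in a fixed compact subset of $V$. There $h$ is bounded below, and $N_r$ has area at least $cr$. By \eqref{eq:near}, all points of $\Gamma$ with $y\in N_r$ have $x\in B(x_0,C'r)$. The first marginal of $\gamma$ has bounded density, so
\[
c'r\le\int_{N_r}h\,dy=\gamma(A\times N_r)\le\gamma\big(B(x_0,C'r)\times\bar V\big)\le C''r^2 .
\]
This is impossible for small $r$.

Hence the maximum in \eqref{eq:u} is attained at a single point $T(x)$, for every $x\in A$. The map $T$ is continuous because $\Gamma$ is compact. It follows that $u\in C^1(A)$, with $Du(x)=G_x(x,T(x),v(T(x)))$. So $T=T_u$, and $u$ is admissible.

(2) Suppose $x_0\ne x_1$. We repeat the argument with $(x,A,G,u)$ and $(y,\bar V,H,v)$ interchanged, which \eqref{eq:dual} allows. The tubes now surround part of a curve from $x_0$ to $x_1$. We take $t_2$ so small that they lie in a compact subset of $\Omega$, where $f\tau$ is bounded below. The upper bound is supplied by $h\in L^\infty$, and we reach the same contradiction.

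Thus $T$ is continuous and injective on $\Omega$. By invariance of domain, $T(\Omega)$ is open. Being contained in $\bar V$, it lies in $V$.
\end{proof}

For higher regularity we use the interior theory of generated Jacobian equations. The following is a special case of the two main theorems of Rankin \cite{R}. For smooth densities and $\tau=1$, see also Trudinger \cite{T21}.

\begin{theorem}[\cite{R}]\label{thm:R}
Let $G$ be smooth near $A\times\bar V\times\R$, with $G_z\le-1/2$, and let it satisfy \eqref{eq:A3}. Suppose the maps $y\mapsto G_x(x,y,H(x,y,s))$ and $x\mapsto H_y(x,y,G(x,y,z))$ are diffeomorphisms of $\bar V$ and of $A$ onto convex sets. Let $u$ be a $C^1$ function of the form \eqref{eq:u}. Let $\Omega\subset A$ be open, with $T_u(\Omega)\subset V$, and suppose that
\[
|T_u(E)|=\int_Eq\,dx\qquad\text{for all Borel sets }E\subset\Omega.
\]
If $q$ is locally bounded, then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$. If $q$ is positive and locally H\"older continuous, then $u$ is locally $C^{2,\alpha}$ for some $\alpha>0$.
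\end{theorem}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $D$ be a compact connected smooth surface with boundary. Assume {\rm(H1)--(H3)}, and let $A$ be an aperture. There are a smooth mirror $\sigma_2$ and a number $\eps_0>0$, depending only on $A$, $D$ and $Y$, with the following property.

For every $0<\eps\le\eps_0$, every weight $\tau$, and all $f,g$ as in \eqref{eq:data}, there is a reflector $\sigma_1=\{\rho(m)m\}$, with $\rho\in C^1(A)$ comparable to $\eps$, such that:
\begin{enumerate}
\item every ray with direction $m\in A$ is reflected once by $\sigma_1$ and once by $\sigma_2$, and arrives without obstruction at a point $\mathcal T(m)\in D$ that depends continuously on $m$;
\item equation \eqref{eq:problem} holds for some $\lambda>0$, and $\lambda=1$ if $\tau=1$ and $\int f=\int g$;
\item if $f$ and $g$ are smooth, positive and bounded in $\Omega$ and $D^\circ$, then $\rho\in C^\infty(\Omega)$, and $\mathcal T$ is a smooth local diffeomorphism of $\Omega$ onto an open subset of full measure in $D$.
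\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma_1$ be defined by the function $u$ of Lemma \ref{lem:exist}. Part (1), with $\mathcal T=\Pi\circ T$, follows from Lemma \ref{lem:nocrease}(1) and Proposition \ref{prop:visible}. Since $\gamma$ is concentrated on the graph of $T$, this map pushes $\lambda^{-1}f\tau\,dx$ forward to $h\,dy$. Lemma \ref{lem:lift} then gives \eqref{eq:problem}, and the value of $\lambda$ follows by taking $E=D$.

In case (3), $h$ is smooth, positive and bounded in $V$. By Lemma \ref{lem:nocrease}(2), $T$ is a homeomorphism of $\Omega$ onto an open subset of $V$, and $T^{-1}(T(E))=E$ for $E\subset\Omega$. So $T(\Omega)$ has full measure in $V$, and
\[
|T(E)|=\int_Eq\,dx,\qquad q(x)=\frac{f(x)\,\tau(x,u,Du)}{\lambda\,h(T(x))}.
\]
The function $q$ is positive and continuous in $\Omega$. The hypotheses of Theorem \ref{thm:R} on $G$ were verified in Section \ref{sec:reflectors}. Its first part gives $u\in C^{1,\alpha}_{\rm loc}$, so $q$ is locally H\"older continuous. Its second part then shows that $u$ is locally $C^{2,\alpha}$.

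By \eqref{eq:dual} we have $D^2u\ge M(x,u,Du)$. By \eqref{eq:DT}, $u$ solves
\begin{equation}\label{eq:MA}
\det\big(D^2u-M(x,u,Du)\big)=\frac{f(x)\,\tau(x,u,Du)}{\lambda\,h(\Psi(x,u,Du))\,|\det\Psi_p(x,u,Du)|}.
\end{equation}
The right side is positive, and it is smooth in $(x,u,Du)$ near the values taken by $u$. So the equation is locally uniformly elliptic, and the Schauder estimates give $u\in C^\infty(\Omega)$. Finally $|\det DT|=q>0$, and $\Pi$ is a local diffeomorphism of $V$ onto $D^\circ$.
\end{proof}

\subsection{Discussion of the hypotheses}\label{sub:discussion}
Suppose $\Omega$ is connected, $f>0$, and the rays are reflected in a fixed order by any number of $C^1$ mirrors. Then $\mathcal T$ is continuous, so the lit set $\overline{\mathcal T(\Omega)}$ is connected. Hence connectedness of $D$ is necessary.

The smoothness of $\partial D$ enters through Lemma \ref{lem:psi}, where $D^2\psi$ must be smooth and invertible up to the boundary. We have not proved the theorem for targets with corners. Note also that $\sigma_1$ is taken much smaller than $\sigma_2$, and we have not tried to estimate the ratio.

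\section{Regularity up to the boundary}\label{sec:boundary}

When the source is convex and the target has no holes, the mirrors and the ray map can be made smooth on the closed domains. The source may be, for instance, any circular cone whose closure omits $e$.

\begin{theorem}\label{thm:boundary}
Assume {\rm(H1)--(H3)}. Suppose that $\bar\Omega=A$ is an aperture and that $D$ is simply connected. Let $\tau=1$, and let $f\in C^\infty(\bar\Omega)$ and $g\in C^\infty(D)$ be positive, with $\int f=\int g$. Let $\sigma_2$ be the mirror of Theorem \ref{thm:main}.

Then for all small $\eps$, depending also on $f$ and $g$, there is a reflector with $\rho\in C^\infty(\bar\Omega)$ that satisfies {\rm(1)} and {\rm(2)} of Theorem \ref{thm:main}. For this reflector, $\mathcal T:\bar\Omega\to D$ is a diffeomorphism.
\end{theorem}

\begin{proof}
Now $\Pi:\bar V\to D$ is a diffeomorphism, and $h=(g\circ\Pi)J$ is smooth and positive on $\bar V$. Extend $h$ smoothly beyond $\bar V$. Let $\beta$ be a smooth defining function of $V$, negative inside.

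For $\eps=0$ we have the optimal transport problem for the function $\log|x-y|^2$. We use the theorem of Trudinger and Wang \cite[Theorem 1.1]{TW}. It states that, for a smooth twisted nondegenerate cost satisfying \eqref{eq:A3}, smooth domains satisfying \eqref{eq:cconvex}, and smooth positive densities of equal mass, there is a potential $u_0\in C^3(A)$ with $W=D^2u_0-M>0$, whose map $T_0:A\to\bar V$ is a diffeomorphism pushing $f$ to $h$. The dual potential, defined by $v_0(T_0(x))=\log|x-T_0(x)|^2-u_0(x)$, is $\ell_1$-Lipschitz. After adding a constant to $u_0$, we may therefore assume $|v_0|<z_0$.

Fix $x_*\in\Omega$ and $0<\alpha<1$. Near $(u_0,0,0)$, consider the $C^1$ map
\[
\mathcal F(u,\kappa,\eps)=\Big(\log\frac{h(T_u)\,|\det DT_u|}{f}-\kappa,\ \ \beta(T_u)\big|_{\partial A},\ \ u(x_*)-u_0(x_*)\Big)
\]
from $C^{2,\alpha}(A)\times\R\times\R$ to $C^\alpha(A)\times C^{1,\alpha}(\partial A)\times\R$. It vanishes at $(u_0,0,0)$. For $\eps=0$, the map $\Psi$ does not depend on $s$. By \eqref{eq:DT}, the derivative of $\mathcal F$ in $(u,\kappa)$ therefore has the form
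\begin{equation}\label{eq:lin}
(\dot u,\dot\kappa)\mapsto\big(W^{ij}\dot u_{ij}+B^i\dot u_i-\dot\kappa,\ \ \mathbf b\cdot D\dot u\big|_{\partial A},\ \ \dot u(x_*)\big),
\end{equation}
where $(W^{ij})=W^{-1}$ and $\mathbf b=\Psi_p^{t}\,D\beta(T_0)$.

On $\partial A$, the gradient of $\beta\circ T_0$ is a positive multiple of the outer normal $N$. By \eqref{eq:DT} this gradient equals $W\mathbf b$. Hence $\mathbf b$ is a positive multiple of $W^{-1}N$, and $\mathbf b\cdot N>0$. By the Schauder theory of oblique problems \cite[Section 6.7]{GT}, \eqref{eq:lin} is Fredholm of index zero. If $(\dot u,\dot\kappa)$ lies in its kernel, the strong maximum principle and Hopf's lemma, applied to $\dot u$ or $-\dot u$ according to the sign of $\dot\kappa$, show that $\dot u$ is constant. Then $\dot u=0$ and $\dot\kappa=0$. So \eqref{eq:lin} is an isomorphism.

The implicit function theorem gives a zero $(u,\kappa)$ of $\mathcal F$ for each small $\eps$, with $u\to u_0$ in $C^{2,\alpha}$ as $\eps\to0$. The map $T_u$ is $C^1$ close to $T_0$, so it is an embedding. It sends $\partial A$ into $\partial V$, so it is a diffeomorphism onto $\bar V$. Equality of the masses forces $\kappa=0$. The function $u$ is admissible because $|v_0|<z_0$, and it is smooth on $A$ by the Schauder estimates. Proposition \ref{prop:visible} completes the proof.
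\end{proof}

\section{The far field case}\label{sec:far}

Now the target is a compact connected region $D^*\subset S^2$ with smooth boundary, and $\mathcal T(m)$ is the final direction of the ray. In place of (H1)--(H3) we assume that there is a unit vector $e$ with
\begin{equation}\label{eq:far}
e\notin\bar\Omega,\qquad -e\notin D^*,\qquad k\cdot k'>k\cdot e\quad\text{for all }k,k'\in D^*.
\end{equation}

\subsection{Solution with two reflectors}

\begin{theorem}\label{thm:far}
Under \eqref{eq:far}, Theorems \ref{thm:main} and \ref{thm:boundary} hold with $D^*$ in place of $D$. For the inverse square weight $\tau=m\cdot\nu/\rho^2$, a dilation of the system gives $\lambda=1$, whatever the total energies of $f$ and $g$ are.
\end{theorem}

\begin{proof}
Take $Y=e$ and $\Pi(w)=k(D\psi(w))$. In Lemma \ref{lem:length}, let $k(\pi(\delta,X,\xi))$ be the direction of the reflected ray, and put
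\[
L(X,w)=|X-Z|-\Pi(w)\cdot Z .
\]
The law of reflection again says that this expression is stationary in $\xi$, so $D_XL=-n$. The rest of the argument uses only the conclusions of that lemma. In Proposition \ref{prop:visible} the third segment becomes a half line, and it misses $\sigma_1$ because $-e\notin D^*$.

Dilating both mirrors about $O$ by a factor $t$ does not change $\mathcal T$, and it multiplies $m\cdot\nu/\rho^2$ by $t^{-2}$. We take $t=\sqrt\lambda$.
\end{proof}

\subsection{One reflector is not enough}
The following is a variant of the classical counterexamples \cite{C,MTW}. We include the proof because the reflector is not assumed to be convex.

\begin{prop}\label{prop:one}
Let $\Omega$ be an open spherical cap with $\bar\Omega\ne S^2$. Let $f\in C^\infty(\bar\Omega)$ be positive, and let $\tau=1$. There are a simply connected $D^*$ satisfying \eqref{eq:far} and a positive $g\in C^\infty(D^*)$ with $\int g=\int f$, such that no single reflector with $\rho\in C^1(\Omega)$ solves \eqref{eq:problem}.
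\end{prop}

\begin{proof}
Use a stereographic chart in which $\Omega$ is a disc, and put $u=\log((1+|x|^2)/\rho)$. By \eqref{eq:chord} and tangency to a paraboloid, the ray $m(x)$ is reflected into the direction $m(y)$ exactly when $Du(x)=I_x(y)$.

Fix $y_0\notin\bar\Omega$, and put $y_1=y_0+d$ and $y_2=y_0-d$, where $d\neq0$ is a small complex number. A direct computation gives
\[
\tfrac12\big(I_x(y_1)+I_x(y_2)\big)=I_x\Big(y_0+\frac{d^2}{x-y_0}\Big),
\]
and $|d^2/(x-y_0)|\le|d|/4$ on $\bar\Omega$ if $d$ is small. Let $D^*$ be a smooth closed topological disc in the annulus $|d|/2\le|y-y_0|\le2|d|$, with $y_1$ and $y_2$ in its interior. For small $d$, \eqref{eq:far} holds with any fixed $e\notin\bar\Omega$ other than $\pm m(y_0)$.

Let $g_j$ be smooth positive densities on $D^*$, of mass $\int f$, that converge weakly to two equal point masses at $y_1$ and $y_2$. Suppose each $g_j$ is produced by some $u_j\in C^1(\Omega)$. Put
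\[
F_j=u_j-\log|x-y_1|-\log|x-y_2|,\qquad s=\log|x-y_1|-\log|x-y_2|.
\]
By continuity, every ray is reflected into $D^*$. So there are constants independent of $j$ with
\begin{equation}\label{eq:nocrit}
0<c\le|DF_j|\le C\qquad\text{in }\Omega.
\end{equation}
At points whose ray goes to $y_1$ or $y_2$, we have $DF_j=Ds$ or $DF_j=-Ds$, respectively. Hence there are functions $\theta_j$ with values $\pm1$ such that $DF_j-\theta_jDs\to0$ in $L^1$ and $\int\theta_jf\to0$.

After adding constants and passing to a subsequence, $F_j\to F$ uniformly and $\theta_j\to\theta$ weakly, with $DF=\theta\,Ds$ and $\int\theta f=0$. The gradient of $s$ does not vanish, and the level sets of $s$ in the disc $\Omega$ are connected circular arcs or segments. Therefore $F=\Theta(s)$ for a locally Lipschitz function $\Theta$ on the open interval $s(\Omega)$, and $\int\Theta'(s)f=0$. So $\Theta$ is not strictly monotone, and it has a local extremum.

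Thus $F$ has a local extremum at some $x_0\in\Omega$, say a minimum. The functions $F_j+|x-x_0|^2$ then have local minima at points $x_j\to x_0$, and $DF_j(x_j)=-2(x_j-x_0)\to0$. This contradicts \eqref{eq:nocrit}.
\end{proof}

For these same data, Theorem \ref{thm:far} provides two mirrors that are smooth up to the boundary.

\end{document}
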